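\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{A classification of expanding polynomials\\ over matrix rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which noncommutative polynomials $f(x_1,\dots,x_d)$ are expanders over $M_n(\F_q)$, when $n$ is large in terms of $d$ and $\deg f$ and the characteristic is large. The trace and the determinant are the only obstructions: one of the following holds.
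\begin{itemize}
\item $|f(A_1,\dots,A_d)|\gg q^{n^2}$ whenever $|A_1|\cdots|A_d|\ge Cq^{dn^2-1/4}$.
\item $f=Q(g)$, where $g$ is a product of univariate polynomials, or a sum of univariate polynomials and commutators. Such an $f$ is not an expander with any exponent.
\end{itemize}
We also show that, outside the same two families, the eigenvalues of large generic complex matrices $X_1,\dots,X_d$ and of $f(X_1,\dots,X_d)$ are algebraically independent.
\end{abstract}

\section{Introduction}
Let $\F_q$ be the field with $q$ elements and $p$ its characteristic. For a noncommutative polynomial $f\in\F_q\langle x_1,\dots,x_d\rangle$ of degree at most $D$ and sets $A_i\subset M_n(\F_q)$, put
\[f(A_1,\dots,A_d)=\{f(X_1,\dots,X_d)\colon X_i\in A_i\}.\]
The constants in $\ll$, $\gg$ and $O(\cdot)$, and those denoted by $C$, depend only on $n$, $d$ and $D$.

\begin{definition}
We call $f$ a moderate expander over $M_n(\F_q)$ with exponent $\varepsilon>0$ if $|f(A,\dots,A)|\gg q^{n^2}$ for every $A\subset M_n(\F_q)$ with $|A|\ge Cq^{n^2-\varepsilon}$.
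\end{definition}

For $n=1$ and $d=2$ the moderate expanders were determined by Tao, in a finite field analogue of the theorem of Elekes and R\'onyai \cite{ER}.

\begin{theorem}[\textbf{Tao}, \cite{Tao}]
Let $p\ge C$. A polynomial $f\in\F_q[x,y]$ of degree at most $D$ is a moderate expander over $\F_q$ with exponent $1/16$, unless it equals $Q(F(x)+G(y))$ or $Q(F(x)G(y))$ for univariate $Q,F,G$.
\end{theorem}

Over matrix rings, expansion has been proved one polynomial at a time. Ferguson, Hoffman, Luca, Ostafe and Shparlinski \cite{FHLOS} treated $(x-y)(z-t)$. Demiro\u{g}lu Karabulut, Koh, Pham, Shen and Vinh \cite{DKPSV} treated $x+yz$, $x(y+z)$ and $xy+z+t$ over $M_2(\F_q)$, and asked about other polynomials, such as $(x-y)^2+z$. The and Vinh \cite{TV} extended these results to all $n$. Xie and Ge \cite{XG} showed that $|A_1+A_2A_3|\gg q^{n^2}$ when $|A_1||A_2||A_3|\ge Cq^{3n^2-(n+1)/2}$; see also \cite{MPW}. All of these examples are linear in each variable.

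Our aim is to decide the question for every polynomial. The exceptions are the following.

\begin{definition}
Let $k$ be a field. We call $f\in k\langle x_1,\dots,x_d\rangle$ special if $f=Q(g)$ with $Q\in k[t]$ and
\begin{align}
g&=F_1(x_1)+\dots+F_d(x_d)+\sum\nolimits_j(u_jv_j-v_ju_j),\quad\text{or}\tag{A}\\
g&=F_1(x_{i_1})F_2(x_{i_2})\cdots F_r(x_{i_r}).\tag{M}
\end{align}
Here $F_i\in k[t]$, $u_j,v_j\in k\langle x_1,\dots,x_d\rangle$, and the indices $i_1,\dots,i_r$ may repeat.
\end{definition}

Our main result is as follows.

\begin{theorem}\label{main}
There is $n_0=n_0(d,D)$ with the following property. Let $n\ge n_0$ and $p\ge C$, and let $f\in\F_q\langle x_1,\dots,x_d\rangle$ be a non-special polynomial of degree at most $D$. If $A_1,\dots,A_d\subset M_n(\F_q)$ and $|A_1|\cdots|A_d|\ge Cq^{dn^2-1/4}$, then
\[|f(A_1,\dots,A_d)|\gg q^{n^2}.\]
\end{theorem}

Every exception is needed, because $\tr g$ separates the variables in case (A) and $\det g$ does so in case (M).

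\begin{theorem}\label{converse}
Let $f$ be special, $n\ge1$ and $1/p\le\delta\le1$. Then there is $A\subset M_n(\F_q)$ with $|A|\gg\delta^dq^{n^2}$ and $|f(A,\dots,A)|\ll\delta q^{n^2}$.
\end{theorem}

Taking $\delta=1/\log p$, we obtain the classification.

\begin{corollary}\label{cor}
Let $n\ge n_0(d,D)$ and $p\to\infty$. The non-special polynomials of degree at most $D$ are moderate expanders over $M_n(\F_q)$ with exponent $1/(4d)$. The special ones are not moderate expanders with any exponent.
\end{corollary}

The exponent depends neither on $n$ nor on the degree. For example, $x(x+y)$ and $xy+yx$ are expanders in two variables with exponent $1/8$ for large $n$, although $xy+yx$ is not an expander over $\F_q$. For the particular polynomials in \cite{DKPSV,TV,XG}, the exponents found there are better than ours.

The algebraic part of the proof is an Elekes--R\'onyai theorem for the free algebra.

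\begin{theorem}\label{spectra}
Let $f\in\C\langle x_1,\dots,x_d\rangle$ have degree at most $D$, and let $n\ge n_1(d,D)$. The map $\chi\colon M_n(\C)^d\to\C^{(d+1)n}$ which records the characteristic polynomials of $X_1,\dots,X_d$ and $f(X)$ is dominant if and only if $f$ is not special.
\end{theorem}

The eigenvalues of $f(X)$ alone were studied by Bre\v{s}ar and Vol\v{c}i\v{c} \cite{BV} and by Rowen and Vishne \cite{RV}. The closest result is due to Vol\v{c}i\v{c} \cite{V2}. He proved that a relation among these eigenvalues persists for large $n$ only when $f$ is a polynomial in a sum of commutators, and that for rational functions the persistent relations are of tracial, determinantal or elliptic type. For expansion we must prescribe the eigenvalues of the $X_i$ as well. Our proof does not use \cite{V2}.

Some lower bound on $n$ is necessary in Theorem \ref{main} (see Section \ref{disc}). Our last result is a sufficient condition for all $n$. Given $i$, write $x$ for $x_i$ and $y$ for the remaining variables, and define the \emph{rectangle map}
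\[\Phi_i(x,y,x',y')=\big(f(x,y),\,f(x',y),\,f(x,y'),\,f(x',y')\big).\]

\begin{theorem}\label{alln}
Let $n\ge1$ and $p\ge C$. Suppose that for some $i$ the Jacobian of $\Phi_i\colon\overline{\F}_q^{\,2d}\to\overline{\F}_q^{\,4}$ has rank $4$ at some point. If $A_1,\dots,A_d\subset M_n(\F_q)$ and $|A_1|\cdots|A_d|\ge Cq^{dn^2-1/8}$, then $|f(A_1,\dots,A_d)|\gg q^{n^2}$. This applies to $(x-y)^2+z$ and to $x(x+y)$.
\end{theorem}

The rectangle map comes from \cite{Tao}, and Theorem \ref{alln} is a direct adaptation of the argument there. That argument needs $\Phi_i$ to be dominant, which fails for $xy+yx$ for every $n$. To prove Theorem \ref{main}, we glue two rectangles along a corner and show that fewer than $n$ relations survive, apart from those invariant under conjugating the rectangles separately. The quasirandomness of $SL_n(\F_q)$, used as in \cite{Go,BNP}, then reduces the problem to conjugacy classes, where Theorem \ref{spectra} applies.

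\section{Proof of Theorem \ref{spectra}}
Write $\cA=\C\langle x_1,\dots,x_d\rangle$ and $M_m=M_m(\C)$, and let $\bar f$ be the commutative image of $f$. A nonconstant polynomial is \emph{irreducible} if it is not a product of two nonconstant ones, and \emph{composite} if it equals $Q(g)$ with $\deg Q\ge2$. The meaning of ``large'' may depend on the polynomials at hand. We use the following known results.

\begin{itemize}
\item[(T1)] (Amitsur, see \cite{Ro}.) Generic $m\times m$ matrices generate a domain, whose central localization $\mathcal D_m$ is a division ring. A nonzero polynomial of degree less than $2m$ is nonzero in $\mathcal D_m$. Hence for $u\ne0$ and large $m$, $\det u(X)$ is nonzero, of degree $m\deg u$, and of degree $m\deg_{x_i}u$ in $X_i$.
\item[(T2)] (Helton--Klep--Vol\v{c}i\v{c} \cite{HKV}.) If $u\in\cA$ is irreducible, then $\det u(X)$ is an irreducible polynomial on $M_m^d$ for all large $m$.
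\item[(T3)] (Vol\v{c}i\v{c} \cite{V1}.) If a nonconstant $f$ is not composite over a field $k$, then $f-\lambda$ is irreducible over $\bar k$ for all but finitely many $\lambda\in\bar k$.
\item[(T4)] (Gerasimov \cite{Ge}, see \cite[Theorem 2.4]{Be}.) Let $\cA_s$ be the degree $s$ part of $\cA$. For homogeneous $h$ and fixed $e$, the subspaces $\cA_sh\cA_{e-s}$ generate a distributive lattice.
\item[(T5)] (Derksen--Makam \cite{DM}, after linearization.) A square matrix over $\cA$ which is invertible at some matrix tuple is invertible at a generic tuple of every size $m\ge m_0$. Here $m_0$ depends only on $d$ and on the size and degree of the matrix.
\item[(T6)] (Bergman, see \cite[Theorem 6.3]{HM}.) If $a(X)v=0$ implies $u(X)v=0$ for all matrix tuples $X$ and vectors $v$, then $u\in\cA a$.
\end{itemize}

Let $k_0\subset\C$ be a countable algebraically closed field containing the coefficients of $f$. Points are generic over $k_0$ unless another field is named. Suppose that $f$ is not composite and $m$ is large. By (T2), (T3) and the action of $\mathrm{Aut}(\C/k_0)$, for every $\lambda\notin k_0$ the polynomial $f-\lambda$ and the hypersurface
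\[H_\lambda=\{X\in M_m^d\colon\det(f(X)-\lambda)=0\}\]
are irreducible, and $\det(f(X)-t)$ is irreducible in $\C[X,t]$. So for generic $X$, each eigenvalue $\lambda$ of $f(X)$ is simple and transcendental over $k_0$, and $X$ is generic in $H_\lambda$ over $k_0(\lambda)$.

\subsection{Two lemmas on determinants and traces}
Given $Y^1,\dots,Y^L\in M_m^d$, indexed modulo $L$, the associated \emph{cyclic tuple} $X$ has the block $Y^s$ in position $(s-1,s)$ and zeros elsewhere. Let $u$ be homogeneous of degree $e\le L$. The block of $u(X)$ in position $(s,s+e)$, denoted by $u_s$, is obtained by evaluating the $t$-th letter of each word of $u$ at $Y^{s+t}$.

Taking $m=1$ and $L=e$, we see that if $\tr u$ vanishes on $M_e^d$, then the $e$ cyclic shifts of $u$ add up to zero, so $u$ is a sum of commutators. It follows that any polynomial of degree at most $m$ whose trace vanishes on $M_m^d$ is a sum of commutators.

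\begin{lemma}\label{corank}
Let $f\in\cA$ be nonconstant and $m$ large. For all $\alpha,\beta\in\C$, the set of $X\in M_m^d$ where $(f(X)-\alpha)(f(X)-\beta)$ has corank at least $2$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Let $h$ be the square of the top homogeneous part of $f$. If the minors of order $m-1$ of the product have a common factor, then its top form divides the corresponding minors of $h(X)$. By (T2), it therefore suffices to show that $h(X)$ has corank $1$ at a generic zero of $\det g(X)$, for each $g$ in a factorization of $h$ into irreducibles. These factors are homogeneous. Up to a scalar, write $h=c_0gc_1g\cdots gc_k$, where each $c_j$ is a possibly empty product of irreducibles not proportional to $g$.

We claim that for each $c=c_j$ there is a tuple $X$ such that
\begin{equation}\label{pair}
c(X)\text{ is invertible},\qquad g(X)\text{ has corank }1,\qquad \ell\,c(X)^{-1}r\ne0,
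\end{equation}
where $\ell$ and $r$ are left and right null vectors of $g(X)$. Adding a generic direct summand then gives such a tuple in every large size. So \eqref{pair} holds for all $c_j$ at a generic zero of $\det g$. There each $gc_j$ maps the image of $g$ bijectively to itself, and $h$ has corank $1$.

To prove the claim, put $e=\deg g$ and take a cyclic tuple with $L=\deg(gc)$ and blocks of large size $m$. Let $u$ be $g$ or one of the factors of $c$. Then $u_s$ is irreducible as a polynomial in the $Y$'s, since identifying the $Y$'s turns a factorization of $u_s$ into one of $u$. So $\det u_s$ is irreducible.

Suppose that $\det u_s$ is proportional to $\det g_0$, so that both involve the same $Y$'s. If $e<L$, then $s=0$, and restricting to scalars gives $u=g$. If $e=L$, then $u=g$; suppose that $0<s<L$. Write $g=\sum_{j=1}^\rho a_jb_j$ with $\deg b_j=s$ and $\rho$ minimal. We have $2\le\rho<m^2$, as $g$ is irreducible. Replacing $Y^1$ by $TY^1$ multiplies $\det g_0$ by $\det T$. Hence, for generic $Y$, the map $T\mapsto\sum a_jTb_j$ preserves the determinant up to a nonzero factor. By Frobenius's theorem it is $T\mapsto PTP'$ or $T\mapsto PT^tP'$. The least number of terms $aTb$ needed for these maps is $1$ and $m^2$, respectively. This is a contradiction, since for large $m$ the values of the $a_j$ are linearly independent, and so are those of the $b_j$.

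Thus at a generic zero of $\det g_0$, the block $g_0$ has corank $1$ and all the other blocks $u_s$ are invertible. Now $\ell\,c(X)^{-1}r=\ell\,c_e^{-1}r$, where $\ell,r$ are viewed as null vectors of $g_0$ and $c_e$ is the block of $c(X)$ in position $(e,0)$. Replacing $Y^1$ by $TY^1$ changes $\ell$ to $\ell T^{-1}$ and fixes $r$ and $c_e$. A generic $T$ gives \eqref{pair}.
\end{proof}

\begin{lemma}\label{powers}
Let $h\in\cA$ be homogeneous of degree $e\ge1$ and $m$ large. Then for every $j\ge2$, $\tr h(X)^j$ is not identically zero on $M_m^d$.
\end{lemma}

\begin{proof}
We may assume that $h$ is not a proper power, so it is not composite. First fix $j$, and suppose that $\tr h^j$ vanishes in every size. Then the cyclic shifts of $h^j$ by $s=0,\dots,e-1$ letters add up to zero. For $s>0$ the shift lies in $E_s\cA_{(j-2)e}$, where $E_s=\cA_sh\cA_{e-s}$. Hence $h^2\in E_1+\dots+E_{e-1}$. Since $E_0\cap E_e=\C h^2$, (T4) gives $h^2\in E_s$ for some $0<s<e$.

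Write $h=\sum a_kb_k$ with $\deg a_k=s$ and as few terms as possible. As $h^2=\sum a_k(b_ka_l)b_l$, all the linearly independent products $b_ka_l$ lie in $\C h$. So $h=ab$ with $ba\in\C ab$, and leading coefficients show that $ab=ba$. By the Euclidean algorithm, $a$ and $b$ are scalar multiples of powers of one polynomial. Then $h$ is a proper power, a contradiction.

Tuples can be padded with zeros, so it remains to treat all large $j$ in a single size. For large $m$, the polynomial $\det(h(X)-t)$ is irreducible. If two of its roots had a constant ratio $\kappa\neq1$, it would be invariant under $t\mapsto\kappa t$ and would have no linear term. Then $0$ would never be a simple eigenvalue of $h(X)$, contrary to Lemma \ref{corank}. So for some $X$ the eigenvalues of $h(X)$ have distinct absolute values, and $\tr h(X)^j\ne0$ for all large $j$.
\end{proof}

\subsection{Relations given by a rational function}
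From now on we assume:
\begin{equation}\tag{H}
f\text{ is neither special nor composite, and every variable occurs in }f.
\end{equation}
In particular $d\ge2$. For $X\in M_m^d$, let $R(X)$ be the space of $P\in M_m$ such that
\[\tr\big(P\cdot Df_X([\eta_1,X_1],\dots,[\eta_d,X_d])\big)=0\quad\text{for all }\eta_1,\dots,\eta_d\in M_m.\]
The left side equals $\sum_i\tr(L_i(P)\eta_i)$, where each $L_i(P)$ is a finite sum $\sum b(X)Pa(X)$ with fixed $a,b\in\cA$. Thus $R(X)$ is the kernel of $L_X=(L_1,\dots,L_d)$. Since $\sum_iL_i(P)=[f(X),P]$, every $P\in R(X)$ commutes with $f(X)$. We will show that $R(X)=0$ for generic $X$ of large size.

\begin{lemma}\label{rational}
For large $m$, there is no nonzero $\psi\in\C(t)$ such that $\psi(f(X))\in R(X)$ on a dense open subset of $M_m^d$.
\end{lemma}

\begin{proof}
Let $\Gamma=SL_m^d$ act by conjugating the $X_i$ separately. For such a $\psi$, the form $\tr(\psi(f)\,df)$ vanishes along the orbits of $\Gamma$. Note that a $\Gamma$-invariant polynomial is determined by its values on diagonal tuples, and these values do not change when two diagonal entries of one $X_i$ are swapped.

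{\bf Case 1:} $\psi$ has a pole $\alpha\in\C$. Let $H$ be a component of $\{\det(f-\alpha)=0\}$. By Lemma \ref{corank}, at a general point of $H$ the eigenvalue $\alpha$ is simple and no other pole of $\psi$ is an eigenvalue. Near this point the form is $\psi(\lambda)\,d\lambda$ plus a holomorphic form, where $\lambda=\alpha+\tau^e$ for a local equation $\tau$ of $H$. The first term is a multiple of $d\tau$ with a pole along $H$, so the vector fields of $\Gamma$ are tangent to $H$. Therefore $\det(f-\alpha)$ is $\Gamma$-invariant.

Swapping diagonal entries gives $\bar f-\alpha=\prod_iF_i(x_i)$, and then
\[\det(f(X)-\alpha)=\prod\nolimits_i\det F_i(X_i).\]
Each $F_i$ is nonconstant by (T1). At most one $\alpha$ admits such a factorization of $\bar f-\alpha$, since two of these products have a common zero. So $\alpha$ does not depend on $m$, and we may assume that (T1) and (T2) apply to the factors $u$ in a factorization of $f-\alpha$ into irreducibles. Each $\det u(X)$ is then proportional to some $\det(X_i-\beta)$. Hence $\deg u=1$ and $u$ is proportional to $x_i-\beta$. Thus $f-\alpha$ has the form (M), contrary to (H).

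{\bf Case 2:} $\psi=\Psi'$ for a polynomial $\Psi$ of degree $j\ge1$. Now $\tr\Psi(f)$ is $\Gamma$-invariant, and in the same way
\[\Psi(\bar f)=\sum\nolimits_iF_i(x_i),\qquad\tr\Psi(f(X))=\sum\nolimits_i\tr F_i(X_i).\]
If $j=1$, then $f$ has the form (A). Let $j\ge2$. Decompose $f=\sum f_e$ by multidegree $e\in\mathbb Z^d$, and let $\Delta$ be the convex hull of $0$ and the multidegrees that occur.

Suppose that $\Delta$ has a vertex $e$ off the coordinate axes. The terms of multidegree $je$ give $\tr f_e^j=0$, contrary to Lemma \ref{powers}. Otherwise $\Delta$ is a simplex whose nonzero vertices come from terms $c_ix_i^{D_i}$, $1\le i\le d$. Give $x_i$ the weight $1/D_i$. Then the $j$-th power of the top weight part of $\bar f$ is $\sum_ic_i^jx_i^{jD_i}$. This polynomial is squarefree as $d\ge2$, a contradiction.
\end{proof}

\subsection{Block triangular tuples}
Fix a large $m$. Let $V$ be a tuple of size $m$ or $m+1$, let $W$ be a tuple of size $m$, and let $\xi$ be a tuple of rectangular matrices. We call $(P,P')$ \emph{compatible} at $(V,W,\xi)$ if, for some $N$,
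\[\begin{pmatrix}P&N\\0&P'\end{pmatrix}\in R(E),\qquad\text{where }E=\begin{pmatrix}V&\xi\\0&W\end{pmatrix}.\]
This is a linear condition, and it implies $P\in R(V)$ and $P'\in R(W)$. For a simple eigenvalue $\lambda$ of $f(V)$, let $P[\lambda]$ be the scalar by which $P$ acts on its eigenvector.

\begin{lemma}\label{collide}
Let $\lambda\notin k_0$, and let $(V,W,\xi)$ be generic over $k_0(\lambda)$ subject to $V\in H_\lambda$ and $W\in H_\lambda$. If $(P,P')$ is a limit of pairs which are compatible at points tending to $(V,W,\xi)$, then $P[\lambda]=P'[\lambda]$.
\end{lemma}

\begin{proof}
By Lemma \ref{corank}, $\lambda$ is simple for $f(V)$ and $f(W)$ and is their only common eigenvalue. Let $\ell_V,r_V,\ell_W,r_W$ be its left and right eigenvectors. Let $f_{12}$ be the upper right block of $f(E)$, and let $L_{V,W}$ be the restriction of $L_E$ to the upper right block. We claim that
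\begin{equation}\label{nonzero}
L_{V,W}(r_V\ell_W)\ne0,\qquad\ell_Vf_{12}r_W\ne0.
\end{equation}
These are open conditions on an irreducible variety. So we may test them at $V=W$, or at $V=W\oplus v$ with $v\in\C^d$ and $f(v)\ne\lambda$. There they read $L_W(r_W\ell_W)\ne0$ and $\ell_WDf_W(\xi)r_W\ne0$, and the first implies the second for some $\xi$. If the first failed, then by Galois conjugation $L_W$ would kill all spectral projections of $f(W)$, and hence their sum $1$. This contradicts Lemma \ref{rational}.

If $L_{V,W}(N)=0$, then $f(V)N=Nf(W)$, so $N\in\C r_V\ell_W$. Hence $L_{V,W}$ is injective by \eqref{nonzero}. The blocks $N$ belonging to the approximating pairs therefore converge, and $(P,P')$ is compatible at $(V,W,\xi)$. Commutation with $f(E)$ gives
\[f(V)N+f_{12}P'=Pf_{12}+Nf(W).\]
Multiply by $\ell_V$ on the left and $r_W$ on the right, and use \eqref{nonzero}.
\end{proof}

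We will use the following principle three times.
\begin{itemize}
\item[(S)] Let $U(t)$ be a constructible family of subspaces of $U$, parametrized by an irreducible variety and defined over a countable field. Let $t_1,\dots,t_s$ be independent generic points over this field, with $s\ge\dim U$. Then $\bigcap_jU(t_j)\subset U(t)$ for all $t$ in a dense open set.
\end{itemize}
Indeed, either the partial intersections decrease strictly to $0$, or one of them is contained in the next $U(t_j)$, and $t_j$ is generic over its field of definition.

\paragraph{Proof of Theorem \ref{spectra}:}
If $f=Q(g)$ with $Q$ nonconstant, then $\chi$ is dominant for $f$ exactly when it is dominant for $g$. If $g$ has the form (A) or (M), then $\tr g$ or $\det g$ is determined by the eigenvalues of the $X_i$, so $\chi$ is not dominant. For the converse we may assume (H). Put $s=m+1$ and $l=s+sm$.

{\bf Step 1:} \emph{Let $V,W_1,\dots,W_s,\xi_1,\dots,\xi_s$ be independent and generic. If $(P,0)$ is compatible at every $(V,W_j,\xi_j)$, then $P=0$.}

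Since $\dim R(V)\le s$, (S) shows that $(P,0)$ is compatible at $(V,W,\xi)$ for all $(W,\xi)$ in a dense open set. Lemma \ref{collide} gives $P[\lambda]=0$ for each eigenvalue $\lambda$ of $f(V)$.

{\bf Step 2:} \emph{Let $W_1,\dots,W_l$ be independent and generic, and let $P_j\in R(W_j)$. Suppose that for all $(V,\xi_1,\dots,\xi_l)$ in a dense open set, with $V$ of size $m$, there is $P$ such that every $(P,P_j)$ is compatible at $(V,W_j,\xi_j)$. Then all $P_j$ vanish.}

Fix $\xi_1,\dots,\xi_s$ generic over all the $W_j$ and $P_j$, and let $k_1=k_0(W_j,\xi_j\colon j\le s)$. Consider the elements of $\bigoplus_{j\le s}R(W_j)$ for which the first $s$ compatibility conditions have a solution $P$ for all $V$ in a dense open set. They form a space of dimension at most $sm$, defined over $k_1$. By Step 1 the solution $P(V)$ is generically unique, so it is rational in $V$. The functions $(V,\lambda)\mapsto P(V)[\lambda]$ thus form a space $\mathcal S$ of rational functions on the variety $\det(f(V)-\lambda)=0$. This space is defined over $k_1$, and $\dim\mathcal S\le sm$. Let $P(V)$ and $\psi\in\mathcal S$ correspond to $(P_1,\dots,P_s)$.

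For each $j>s$ choose an eigenvalue $\mu_j$ of $f(W_j)$. These $sm$ numbers are algebraically independent over $k_1$. In particular $P(V)$ is regular at a generic point of $H_{\mu_j}$. Lemma \ref{collide} shows that $\psi$ has the constant value $P_j[\mu_j]$ on $H_{\mu_j}$. By (S), $\psi$ is constant on $H_\mu$ for all but finitely many $\mu$, so it is a rational function of $\lambda$ alone. Then $\psi(f(V))=P(V)\in R(V)$, and $P(V)=0$ by Lemma \ref{rational}. Hence, for every $j\le l$, the pair $(0,P_j)$ is compatible for all $(V,\xi_j)$ in a dense open set. Lemma \ref{collide} gives $P_j=0$.

{\bf Step 3:} Every large $n$ is the size of a tuple
\[X=\begin{pmatrix}V_1\oplus\dots\oplus V_k&(\xi_{ij})\\0&W_1\oplus\dots\oplus W_l\end{pmatrix}\]
with independent generic blocks, where the $V_i$ have size $m$ or $m+1$ and at least $lm$ of them have size $m$. The eigenvalues of $f(X)$ are distinct, so any element of $R(X)$ is a polynomial in $f(X)$. Passing to subquotients of $X$, we see that its diagonal blocks at $V_i$ and $W_j$ are compatible at $(V_i,W_j,\xi_{ij})$. The blocks at the $W_j$ vanish by (S) and Step 2. Those at the $V_i$ then vanish by Step 1. So $R(X)=0$.

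Consequently $R(X)=0$ for generic $X\in M_n^d$. This says that $f$ is a submersion at $X$ on the product of the conjugacy classes of the $X_i$. Hence $\chi$ is dominant for all large $n$.

It remains to make the bound uniform. Among the polynomials of degree at most $D$, those for which $\chi$ is dominant in both sizes $n$ and $n+1$ form a Zariski open set. These sets cover the non-special polynomials, and by noetherianity finitely many of them do. Direct sums show that the sizes in which $\chi$ is dominant are closed under addition. This gives $n_1(d,D)$. $\square$

\section{Proof of Theorem \ref{main}}
In the first two subsections we keep working over $\C$, with $f$ of degree at most $D$ satisfying (H).

\subsection{The rectangle map at block diagonal points}
At a block diagonal point, the differential of a polynomial map acts on each block position separately.

\begin{lemma}\label{offdiag}
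There are an index $i$ and $m_0=m_0(d,D)$ such that, at a generic block diagonal point with blocks of size at least $m_0$, the differential of $\Phi_i$ is surjective in every off-diagonal block position.
\end{lemma}

\begin{proof}
It suffices to treat the upper right position for two blocks. Choose a generic $w\in\C^d$ and write
\[f-f(w)=\sum\nolimits_kp_k\cdot(x_k-w_k),\qquad p_k\in\cA.\]
At $V\oplus wI$, the differential of $f$ acts in the upper right position by $\xi\mapsto\sum_kp_k(V)\xi_k$. Thus, if the second block of both $(x,y)$ and $(x',y')$ is $wI$, the differential of $\Phi_i$ acts there through a $4\times2d$ matrix $\mathbf P_i$ of polynomials. If some $\mathbf P_i$ has rank $4$ over some $\mathcal D_m$, we are done by (T5). By transposition, we are also done if this holds for the polynomial $f^*$ obtained by reversing all words.

Suppose that every $\mathbf P_i$ has left dependent rows over every $\mathcal D_m$. We will deduce that, for some $k$,
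\begin{equation}\label{shape}
f=G_0(x_k)+F(x_k)\sum\nolimits_{l\ne k}G_l(x_l).
\end{equation}
Let $J=\{k\colon p_k\ne0\}$. In Steps 1 and 2 we assume that $|J|\ge2$ and that $m$ is large.

{\bf Step 1: separating the variables.} Put $M_{kl}=p_k^{-1}p_l$ for $k,l\in J$. A dependence $(c_1,\dots,c_4)$ among the rows of $\mathbf P_i$ satisfies, for $l\ne i$,
\begin{align*}
c_1p_i(x,y)+c_3p_i(x,y')&=0,&c_1p_l(x,y)+c_2p_l(x',y)&=0,\\
c_2p_i(x',y)+c_4p_i(x',y')&=0,&c_3p_l(x,y')+c_4p_l(x',y')&=0.
\end{align*}
If $i\notin J$, the equations on the right show that no $M_{kl}$ depends on $x_i$. If $i\in J$, all $c_j$ are nonzero, and eliminating them shows that
\[B(x,x')=M_{il}(x,y)M_{il}(x',y)^{-1}\]
depends neither on $y$ nor on $l\in J\setminus\{i\}$.

The function $B$ is regular when $x$ and $x'$ both lie in a dense open set invariant under conjugation. It commutes with conjugation, respects direct sums of large sizes, and satisfies $B(x,x')B(x',x'')=B(x,x'')$. For generic diagonal $x,x'$ it is therefore diagonal. Any two indices can be placed in different summands, so its $a$-th entry depends only on the $a$-th entries of $x$ and $x'$, through one function for all $a$ and all large sizes. Hence there is a nonzero $\varphi_i\in\C(t)$ such that
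\[\widetilde B(x,x')=\varphi_i(x)B(x,x')\varphi_i(x')^{-1}\]
equals $1$ on diagonal pairs.

For generic diagonal $x$, the map $g\mapsto\widetilde B(x,gxg^{-1})g$ is an algebraic homomorphism $GL_m\to GL_m$ which fixes all monomial matrices. By comparing characters, it is conjugation by a matrix that commutes with them, so it is the identity. Hence $\widetilde B(x,gx'g^{-1})=\widetilde B(x,gxg^{-1})\,g\widetilde B(x,x')g^{-1}=1$ for diagonal $x'$. Thus $\widetilde B=1$, which means that $\varphi_i(x_i)M_{il}$ does not depend on $x_i$.

The functions $N_{kl}=\varphi_k(x_k)M_{kl}\varphi_l(x_l)^{-1}$ satisfy $N_{kl}=N_{ik}^{-1}N_{il}$ for every $i\in J$, so they depend on no variable. They commute with conjugation and direct sums, so they are scalars independent of $m$. After rescaling the $\varphi_k$, the function $T=p_k\varphi_k(x_k)^{-1}$ is the same for all $k\in J$.

{\bf Step 2: clearing denominators.} Write $\varphi_k=a_k/b_k$ in lowest terms. For distinct $k,l\in J$,
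\[p_kb_k(x_k)=p_lb_l(x_l)a_l(x_l)^{-1}a_k(x_k).\]
Since $b_k(X_k)$ is invertible on $\ker a_k(X_k)$, the matrix $p_k(X)$ kills this kernel whenever $a_l(X_l)$ is invertible. By continuity in $X_l$ and direct sums, it does so for all $X$. By (T6), $p_k=u_ka_k(x_k)$ with $u_k\in\cA$, and $T=u_kb_k(x_k)$ is a polynomial. If $b_k$ is nonconstant, the top degree words of $T$ end in $x_k$. So there is $k\in J$ such that all other $b_l$ are constant, and then $p_l=u_kb_k(x_k)\varphi_l(x_l)$ with $\varphi_l$ a polynomial.

{\bf Step 3: conclusion.} We have shown that $f-f(w)=ug$, where $g$ has the shape \eqref{shape} and $g(w)=0$. This also holds when $|J|=1$, with $g=x_k-w_k$. The shape of $g$ implies $\bar g\ne0$. If $\bar f$ were constant, $\det g(X)$ would divide a nonzero polynomial over $k_0$, and so would be proportional to a polynomial over $k_0$. The same would hold for its restriction $\bar g^m$ to scalars, which vanishes at the generic point $w$. This is impossible. So $f(w)\notin k_0$, the polynomial $f-f(w)$ is irreducible, and $u$ is constant. This proves \eqref{shape}.

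If the lemma fails, both $f$ and $f^*$ have the shape \eqref{shape}. By (H), $F$ and all $G_l$ with $l\neq 0,k$ are nonconstant. The shape of $f^*$ says that all words of $f$ involving two variables end in the same letter. This forces $d=2$ and, after naming the variables suitably,
\[f=G_0(x)+F(x)G(y)=\widetilde G_0(y)+\widetilde G(x)\widetilde F(y).\]
Modulo constants, both $G_0$ and $F$ are then multiples of $\widetilde G$. So $G_0=cF+c'$, and $f=F(x)(G(y)+c)+c'$ is special, contrary to (H).
\end{proof}

\subsection{Two rectangles with a common corner}
Let $\cW$ be an irreducible variety with an action of $SL_n$. Let $\pi=(\pi_1,\dots,\pi_s)$ be a morphism on $\cW$ whose components are equivariant maps to spaces of matrix tuples, on which $SL_n$ acts by simultaneous conjugation. We define the \emph{defect} of $\pi$ to be
\[\dim\big(SL_n^s\cdot\pi(\cW)\big)-\dim\pi(\cW).\]

Take $i$ from Lemma \ref{offdiag}. For $\omega\in M_n^{2d}$ write $\Phi_i(\omega)=(z(\omega),\sigma(\omega))\in M_n\times M_n^3$. Let $U$ be the open set on which $z$ is a submersion; it is dense for $n\ge n_1$. The variety $\{(\omega,\omega')\in U^2\colon z(\omega)=z(\omega')\}$ is smooth of dimension $(4d-1)n^2$. Let $\cW_f$ be its connected component containing the diagonal.

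\begin{lemma}\label{defect}
For $n\ge n_2(d,D)$, the map $(\omega,\omega')\mapsto(\sigma(\omega),\sigma(\omega'))$ on $\cW_f$ has defect at most $n/3$.
\end{lemma}

\begin{proof}
Let $K(\omega)\subset M_n\times M_n^3$ be the annihilator of the image of $D\Phi_i$ at $\omega$ under the trace pairing. Let $K_0(\omega)$ and $\fm(\omega)$ be the kernel and the image of the map $(P,\eta)\mapsto[z(\omega),P]$ on $K(\omega)$. By equivariance, $[z,P]+\sum_j[\sigma_j,\eta_j]=0$ on $K(\omega)$.

The defect is the rank of $(\eta,\eta')\mapsto\sum_j[\sigma_j,\eta_j]$ on the conormal space of the image at a generic point. For each conormal vector there is $P$ with $(P,\eta)\in K(\omega)$ and $(-P,\eta')\in K(\omega')$. So the defect is at most the generic dimension of $\fm(\omega)\cap\fm(\omega')$. The quantity
\[\Theta(\omega,\omega')=\dim K_0(\omega)+\dim K_0(\omega')+\dim\big(\fm(\omega)\cap\fm(\omega')\big)\]
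is the dimension of the subspace of $K(\omega)\times K(\omega')$ defined by $[z,P]=[z,P']$, so it is upper semicontinuous. Let $\rho(n)\le4n^2$ be the minimum of $\dim K_0$ in size $n$, which is its generic value. Then the defect is at most $\Theta(\omega,\omega')-2\rho(n)$ for \emph{every} $(\omega,\omega')\in\cW_f$.

We may assume that $m_0\ge n_1$. Choose $m\ge m_0$ such that
\begin{equation}\label{inf}
\rho(m)/m\le\rho(n)/n+1/8\quad\text{for all }n\ge m_0.
\end{equation}
We can do so with $m$ bounded in terms of $d$ and $D$. Indeed, for each of the finitely many $t\in\frac18\mathbb Z\cap[0,4m_0+1]$, the sets $\{f\colon\rho(m)<tm\}$, $m\ge m_0$, are Zariski open, so their union is a finite union. Now take the least $t$ for which this union contains $f$.

Write $n=km+m'$ with $m\le m'<2m$, and assume $k\ge m$. Choose tuples $V,W$ of sizes $m,m'$ at which $f$ is a submersion, such that $f(V)\oplus f(W)$ is diagonal with distinct entries. Put $X^0=V^{\oplus k}\oplus W$ and $\omega^0=(X^0,X^0)$. Then $\omega^0\in U$. Indeed, between two copies of $V$ the differential of $f$ acts as $Df_V$, and between $V$ and $W$ conjugation alone gives surjectivity.

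Index the first $km$ basis vectors by $(a,j)$, where $1\le a\le m$ and $j\in\mathbb Z/k$ labels the copy of $V$. Let $g$ be the permutation matrix which sends $(a,j)$ to $(a,j+a)$ and fixes the last $m'$ vectors. It lies in the centralizer of $f(X^0)$ in $GL_n$, which is connected. So $(\omega^0,g\omega^0g^{-1})\in\cW_f$. These two points are block diagonal for two partitions of the basis. The partitions share the last block, and apart from this, a block of one meets a block of the other in at most one element.

Call a block diagonal point \emph{good} if the conclusion of Lemma \ref{offdiag} holds there and $\dim K_0$ is minimal for each block. The good points form a dense open set, invariant under conjugation within blocks. In each block of $\omega^0$, the map $z$ is a submersion and its value has distinct eigenvalues. So a dense open set of diagonal matrices near $f(X^0)$ consists of values of $z$ at good points near $\omega^0$. The same holds for the second partition and $g\omega^0g^{-1}$. We obtain good points $\omega,\omega'$ for the two partitions, with $(\omega,\omega')\in\cW_f$ and $z(\omega)$ diagonal.

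At a good point, $K$ is the direct sum of the spaces $K$ of the blocks. Hence both spaces $K_0$ have dimension $k\rho(m)+\rho(m')$. A matrix in $\fm(\omega)\cap\fm(\omega')$ has zero diagonal and is block diagonal for both partitions, so it is supported in the last block. By \eqref{inf}, the defect is at most
\[2k\rho(m)+2\rho(m')+m'^2-2\rho(n)\le n/4+36m^2,\]
which is at most $n/3$ for $n\ge432m^2$.
\end{proof}

\subsection{Counting over $\F_q$}
All varieties and maps are now over $\overline{\F}_q$ and have complexity $O(1)$. Such a variety of dimension $e$ has $O(q^e)$ rational points. If it is irreducible and defined over $\F_q$, and $q$ is large, it has $\gg q^e$ of them \cite{LW}. Put $G=SL_n(\F_q)$, and write $a^G$ for the average of a function $a$ under conjugation by $G$.

\begin{lemma}\label{mix}
Let $\pi=(\pi_1,\dots,\pi_s)$ have defect $\delta$ on $\cW$. Let $\mu$ be a $G$-invariant measure on $\cW(\F_q)$ with point masses $O(q^{-\dim\cW})$. If $a_1,\dots,a_s$ are real functions bounded by $1$ and $a_1^G=0$, then
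\[\Big|\int\prod\nolimits_ja_j(\pi_j)\,d\mu\Big|\ll q^{-1}+q^{\delta/2-(n-1)/4}.\]
\end{lemma}

\begin{proof}
Put $F(y)=\E_{g\in G}\prod_ja_j(gy_j)$. The nontrivial irreducible representations of $G$ have dimension $\gg q^{n-1}$ \cite{LS}. So on any product of $G$-orbits, with normalized inner products, Schur orthogonality gives
\[\E_yF(y)^2=\E_g\prod\nolimits_j\langle a_j,ga_j\rangle\le\big(\E_g\langle a_1,ga_1\rangle^2\big)^{1/2}\ll q^{-(n-1)/2}.\]
Let $e=\dim\pi(\cW)$. The fibres of $\pi$ of more than the generic dimension form a $G$-invariant set of measure $O(1/q)$. After removing it, the image $\nu$ of $\mu$ satisfies $\sum_y\nu(y)^2\ll q^{-e}$, and by invariance the integral is $\sum_y\nu(y)F(y)$. The rational points of the closure of $SL_n^s\cdot\pi(\cW)$ form a union of products of orbits, of size $O(q^{e+\delta})$. Apply the Cauchy--Schwarz inequality on this set.
\end{proof}

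\begin{lemma}\label{count}
Let $n\ge15$ and $f\in\F_q\langle x_1,\dots,x_d\rangle$. Suppose that over $\overline{\F}_q$ the map $\chi$ is dominant, $U$ is dense, and the conclusion of Lemma \ref{defect} holds for some $i$. Then the conclusion of Theorem \ref{main} holds for $f$.
\end{lemma}

\begin{proof}
Let $a_j$ be the indicator of $A_j$, and let $\alpha$ be the product of the densities of the $A_j$. Let $b$ be the indicator of $f(A_1,\dots,A_d)$, let $\gamma$ be its density, and put $c=b-b^G$. With
\[\Lambda(a;c)=\E_X\,a_1(X_1)\cdots a_d(X_d)\,c(f(X)),\]
we have $\alpha=\Lambda(a;c)+\Lambda(a;b^G)$.

Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{box}
\Lambda(a;c)^4\le\alpha^2S,\qquad S=\E_\omega\,c(z(\omega))\,h(\sigma(\omega)),\qquad h=c\otimes c\otimes c.
\end{equation}
Since $c^G=0$, we may replace $h$ by $h_0=h-h^G$ in $S$. We may also restrict $\omega$ to $U(\F_q)$ at a cost of $O(1/q)$.

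Partition $U(\F_q)$ into classes according to the geometric connected components of the fibres of $z$ on $U$. A component containing a rational point is defined over $\F_q$, and it is irreducible because it is smooth. So every class has $\gg q^{(2d-1)n^2}$ elements. Choose $\omega$ uniformly in $U(\F_q)$ and then $\omega'$ uniformly in its class. The law $\mu$ of $(\omega,\omega')$ is $G$-invariant, is supported on $\cW_f$, and has point masses $O(q^{-\dim\cW_f})$. As $c(z)$ is constant on classes, the Cauchy--Schwarz inequality and Lemma \ref{mix} give
\[S^2\ll q^{-2}+\int h_0(\sigma(\omega))h_0(\sigma(\omega'))\,d\mu\ll q^{-1}+q^{n/6-(n-1)/4}\ll q^{-1}.\]
Hence $|\Lambda(a;c)|\ll\alpha^{1/2}q^{-1/8}$.

Next apply Lemma \ref{mix} to the identity map of $M_n^d$, which has defect $0$, with the point masses $q^{-dn^2}b^G(f(X))$. It allows us to replace each $a_j$ by $a_j^G$ in $\Lambda(a;b^G)$, with error $O(1/q)$. Outside a set of $X$ of density $O(1/q)$, the $d+1$ characteristic polynomials are squarefree and the fibre of $\chi$ has $O(q^{dn^2-(d+1)n})$ rational points. The matrices with a given squarefree characteristic polynomial form a single $G$-orbit, of size $\gg q^{n^2-n}$. Summing over the values of $\chi$ gives $\Lambda(a;b^G)\ll\alpha\gamma+q^{-1}$. Altogether
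\[\alpha\ll\alpha^{1/2}q^{-1/8}+\alpha\gamma+q^{-1},\]
so $\gamma\gg1$ when $\alpha\ge Cq^{-1/4}$.
\end{proof}

\paragraph{Proof of Theorem \ref{main}:}
Let $n_0\ge15$ be at least as large as $n_1$ and $n_2$ for every number of variables up to $d$. Fix $n\ge n_0$. If the theorem fails, there are non-special $f_\nu$ over fields $\F_{q_\nu}$, and sets, such that the characteristic and $\alpha q_\nu^{1/4}$ tend to infinity while the density of the image tends to zero. A nonprincipal ultraproduct $k$ of these fields embeds in $\C$, and the ultralimit $f$ of the $f_\nu$ is not special over $k$. Write $f=Q(g)$ over $k$ with $g$ not composite. Discard the variables which do not occur in $g$. This can only increase $\alpha$, and at least two variables remain.

We check that $g$ satisfies (H) over $\C$. It is not composite there, by (T3). If it were special over $\C$, then $g$ would have the form (A), or some $g-\beta$ would have the form (M). The first condition is linear and defined over $\mathbb Q$, so it would hold over $k$. In the second case $\beta$ is unique, as in the proof of Lemma \ref{rational}. So is the factorization into a constant and monic nonconstant univariate factors, with adjacent factors in different variables: the first factor is the univariate left divisor of largest degree. These data are therefore fixed by $\mathrm{Aut}(\C/k)$ and defined over $k$. In both cases $f$ would be special over $k$.

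Thus Theorem \ref{spectra} and Lemma \ref{defect} apply to $g$. Dimension, smoothness and the decomposition into irreducible components pass from an ultraproduct to almost all of its factors, with bounded complexity. So for almost all $\nu$ we have $f_\nu=Q_\nu(g_\nu)$, where $g_\nu$ satisfies the hypotheses of Lemma \ref{count}. Hence $|g_\nu(A_1,\dots,A_d)|\gg q_\nu^{n^2}$. For all but $O(q_\nu^{n^2-1})$ matrices $Z$, the matrix $Q_\nu(Z)$ has distinct eigenvalues, and such a matrix has at most $D^n$ preimages under $Q_\nu$. Therefore $|f_\nu(A_1,\dots,A_d)|\gg q_\nu^{n^2}$, a contradiction. $\square$

\section{Proofs of Theorems \ref{converse} and \ref{alln}}
\paragraph{Proof of Theorem \ref{converse}:}
Applying $Q$ cannot enlarge a set, so we may assume $f=g$. In case (A), let $\tau\colon\F_q\to\F_p$ be the field trace, and divide $\F_p$ into $O(1/\delta)$ intervals with at most $\delta p$ elements each. By the pigeonhole principle, there is a set $A$ of density $\gg\delta^d$ on which each $\tau(\tr F_i(X))$ stays in one interval. Then $\tau(\tr g)$ takes at most $d\delta p$ values on $A^d$, so $g(A,\dots,A)$ has density at most $d\delta$.

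In case (M), $\det g(X)=\prod_{i=1}^d\det G_i(X_i)$ for some univariate $G_i$. Divide $\F_q$ into $\{0\}$ and $O(1/\delta)$ sets of at most $\delta q$ consecutive powers of a generator. The same argument gives $A$ such that $\det g$ takes at most $d\delta q$ values on $A^d$. Each value is the determinant of $O(q^{n^2-1})$ matrices. $\square$

\paragraph{Proof of Theorem \ref{alln}:}
At a tuple of scalar matrices, the differential of $\Phi_i$ is the scalar Jacobian tensored with the identity. So $\Phi_i$ is dominant for every $n$. Remove the fibres of excess dimension, which contain a proportion $O(1/q)$ of all $\omega$. By \cite{CDM}, the density of the image of the uniform measure is then $\nu+O(q^{-1/2})$, where $\nu$ is bounded and takes $O(1)$ values on definable sets of complexity $O(1)$.

Apply the algebraic regularity lemma \cite{Tao} to the level sets of $\nu$, and take a common refinement. We obtain a partition of $M_n(\F_q)$ into $O(1)$ definable cells of complexity $O(1)$ such that
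\[|\E_{z,\sigma}\,c(z)h(\sigma)\nu(z,\sigma)|\ll q^{-1/4}\]
whenever $|c|,|h|\le1$ and $c$ has mean zero on each cell. By \cite{CDM}, each cell has density $\gg1$ or $O(1/q)$.

In the notation of Lemma \ref{count}, let $b'$ be the average of $b$ on the cells, and put $c=b-b'$. Then \eqref{box} gives $|\Lambda(a;c)|\ll\alpha^{1/2}q^{-1/16}$. On the large cells $b'\ll\gamma$, and the preimage of the small cells under the dominant map $f$ has density $O(1/q)$. Hence $\alpha\ll\alpha^{1/2}q^{-1/16}+\alpha\gamma+q^{-1}$, which proves the first statement.

For $(x-y)^2+z$ and $i=1$, the minor of the Jacobian in the variables $y,z,y',z'$ is $\pm4(x-x')^2$. For $x(x+y)$, the Jacobian determinant is $\pm2xx'(x-x')(y-y')$. $\square$

\section{Discussions}\label{disc}
The number $n_0$ must grow with the degree. Let $h(x,y)$ be a nonzero homogeneous identity of $n\times n$ matrices, with integer coefficients. The commutative image of $x+y+h^2$ is $x+y$, so this polynomial can be special only if $h^2$ is a sum of commutators. Lemma \ref{powers} excludes this for large $p$. Yet on $M_n(\F_q)$ the polynomial equals $x+y$. Our proof gives no explicit value of $n_0$, and it does not cover small characteristic.

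We do not know the best exponent in Corollary \ref{cor}. An exponent valid for all non-special polynomials cannot exceed $1$, since $x(x+y)$ maps pairs of singular matrices to singular matrices. It is natural to ask whether the exponent $1$ holds for every non-special polynomial once $n$ is large.

\end{document}
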